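\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\clo}{cl}

\title{Asymptotically optimal exchange distance of\\ basis sequences in split matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi and Schwarcz proved that compatible basis pairs of a rank-$r$ split matroid are at most $r$ symmetric exchanges apart. For sequences of $k$ bases, $(k-1)r$ exchanges may be necessary, while the best known upper bound, due to Bai and Zhang, is $r+3(k-2)(r+1)$.

We close this gap asymptotically by showing that $(k-1)r+O(k\sqrt r)$ exchanges always suffice. More precisely, let $\Phi$ be the number of misplaced elements outside the basis that has the most of them. We show that the exchange distance is at most $\Phi+O(\sqrt{k\Phi})$, and also at most $3\Phi/2$, where the factor $3/2$ is best possible. The error term improves for paving and sparse paving matroids. On the other hand, the bound $\Phi+1$, which holds for pairs, fails for longer sequences.
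\end{abstract}

\section{Introduction}

For any two bases $A$ and $B$ of a matroid and any $e\in A-B$, there is an $f\in B-A$ for which $A-e+f$ and $B-f+e$ are bases. Making such a replacement in two members of a basis sequence is called a \textbf{symmetric exchange}. Two basis sequences $\cX=(X_1,\dots,X_k)$ and $\cY=(Y_1,\dots,Y_k)$ are \textbf{compatible} if they have the same union as multisets. Their \textbf{exchange distance} $\dist(\cX,\cY)$ is the least number of symmetric exchanges leading from one to the other. White~\cite{white} conjectured that this number is finite for compatible sequences. Larson~\cite{larson} recently found a counterexample, but the statement holds in many classes of matroids, and for these one may ask how large the distance can be.

We measure the difference between the two sequences by
\[
\Phi=\Phi(\cX,\cY)=\sum_{i=1}^k d_i-\max_{1\le i\le k} d_i,\qquad\text{where } d_i=|X_i-Y_i|.
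\]
In a uniform matroid $\Phi$ exchanges suffice, as follows from Walkup's work on interchanges in $0$--$1$ matrices~\cite{walkup}. For pairs in rank $r$ we have $\Phi=r-|X_1\cap Y_1|$, and the main theorem of~\cite{bs} says that split matroids behave almost like uniform ones.

\begin{thm}[B\'erczi and Schwarcz]\label{thm:bs}
Compatible basis pairs of a rank-$r$ split matroid have exchange distance at most $\min\{r,\Phi+1\}$.
\end{thm}

For sequences of length $k$ we have $\Phi\le(k-1)r$, and shifting $k$ disjoint bases cyclically takes at least $(k-1)r$ exchanges in any matroid. This suggests the following.

\begin{qn}\label{qn}
Do compatible sequences of $k$ bases of a rank-$r$ split matroid satisfy \textup{(a)} $\dist(\cX,\cY)\le(k-1)r$, and \textup{(b)} $\dist(\cX,\cY)\le\Phi+1$?
\end{qn}

\paragraph{Previous work.}
Split matroids, introduced by Joswig and Schr\"oter~\cite{js}, include all paving matroids and their duals. White's conjecture was proved for sparse paving matroids by Bonin~\cite{bonin} and for paving matroids by Yu and Yuen~\cite{yy}. For split matroids it was proved by Ercan~\cite{ercan} and by Bai and Zhang~\cite{bz}. The last paper is the closest to ours, and gives the bound
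\[
\dist(\cX,\cY)\le r+3(k-2)(r+1).
\]
Its method corrects one basis at a time, through at most $r+1$ single element changes, each of which costs at most three exchanges.

\paragraph{Our results.}
We show that both parts of Question~\ref{qn} hold up to an error of lower order. Theorems~\ref{thm:linear} and~\ref{thm:main} state that in every split matroid
\[
\dist(\cX,\cY)\le\tfrac32\Phi\qquad\text{and}\qquad \dist(\cX,\cY)\le\Phi+O\big(\sqrt{k\Phi}\big).
\]
All implied constants in this paper are absolute, and the bases need not be disjoint. The first bound is attained for every $k$. It gives $\frac32(k-1)r$, which is below the bound of~\cite{bz} for every $k\ge3$. By the second bound, the largest exchange distance of compatible sequences of length $k$ in rank-$r$ split matroids lies between $(k-1)r$ and $(k-1)r+O(k\sqrt r)$. It is therefore $(1+o(1))(k-1)r$ as $r\to\infty$, uniformly in $k$. The error term drops to $O(k\log^2r)$ for paving matroids and to $\frac52(k-1)$ for sparse paving matroids.

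We also answer Question~\ref{qn}(b) in the negative. We do not settle the exact form of (a) for $k\geq3$, and for $k=2$ Theorem~\ref{thm:bs} remains the sharper statement.

\medskip
Section~\ref{sec:pre} collects the tools. The two upper bounds are proved in Sections~\ref{sec:linear} and~\ref{sec:main}, and the lower bounds in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:pre}

We denote the ground set by $S$, the rank by $r$ and the closure operator by $\clo$. Saying that $B-e+f$ is a basis includes the conditions $e\in B$ and $f\notin B$. The sequences $\cX$ and $\cY$ are always compatible and of length $k\ge2$. We put $\Phi_h=\sum_{i\ne h}d_i$, so $\Phi=\min_h\Phi_h$. By compatibility, $\Phi=0$ only if $\cX=\cY$. Exchanges are reversible, so we may apply them to either sequence.

The following two facts are standard, see~\cite[Chapter 39]{schrijver}.

\begin{prop}\label{prop:ex}
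Let $X$ and $Y$ be bases of a matroid.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item There is a bijection $\varphi\colon X-Y\to Y-X$ such that $X-f+\varphi(f)$ is a basis for each $f$.
\item Let $f_1,\dots,f_p\in X$ and $e_1,\dots,e_p\notin X$ be distinct. If $X-f_b+e_a$ is a basis for $b=a$ and is not a basis for $b>a$, then $(X-\{f_1,\dots,f_p\})\cup\{e_1,\dots,e_p\}$ is a basis.
\end{enumerate}
\end{prop}

An \textbf{elementary split matroid}~\cite{hyper} is given by a family of \textbf{hyperedges} $H\subseteq S$ with integer \textbf{capacities} $r_H$ such that
\begin{equation}\label{eq:H}
|H\cap K|\le r_H+r_K-r\qquad\text{for distinct hyperedges $H$ and $K$.}
\end{equation}
Its bases are the $r$-sets $F$ whose \textbf{excess} $\ex_H(F)=|F\cap H|-r_H$ is nonpositive for every $H$. A uniform matroid needs no hyperedges. A paving matroid has such a representation with all $r_H=r-1$, and a sparse paving matroid has one in which, in addition, all $|H|=r$.

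\begin{prop}[\cite{js,hyper}]
Every split matroid is a direct sum of uniform matroids and at most one further elementary split matroid.
\end{prop}

The summands can be treated separately, and their values of $\Phi$ add up to at most $\Phi$. Uniform summands satisfy $\dist\le\Phi$; this is also immediate from Lemma~\ref{lem:paths} below. \emph{For the upper bounds we may therefore assume that the matroid is elementary split.}

An $r$-set $F$ is \textbf{$H$-tight} if $\ex_H(F)=0$. We call $F\triangle H$ the \textbf{zone} of $H$ at $F$. The next lemma is a quantitative form of the lemma on tight sets in~\cite{bs}.

\begin{lem}\label{lem:zone}
For every $r$-set $F$ and distinct hyperedges $H$ and $K$,
\[
|(F\triangle H)\cap(F\triangle K)|\le-\ex_H(F)-\ex_K(F).
\]
In particular, an $H$-tight $r$-set is a basis. If $F$ is both $H$- and $K$-tight, then the two zones are disjoint, that is, $H\cap K\subseteq F\subseteq H\cup K$, and equality holds in~\eqref{eq:H}.
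\end{lem}
\begin{proof}
The intersection of the zones is the disjoint union of $F-(H\cup K)$ and $(H\cap K)-F$. Everything follows from~\eqref{eq:H} and the identity
\[
|F\cap H|+|F\cap K|=r-|F-(H\cup K)|+|H\cap K|-|(H\cap K)-F|.\qedhere
\]
\end{proof}

We say that $H$ \textbf{blocks} the pair $(e,f)$ at $B$ if $B$ is $H$-tight, $e\in B-H$ and $f\in H-B$. For a basis $B$ with $e\in B$ and $f\notin B$, the set $B-e+f$ is a basis if and only if no hyperedge blocks $(e,f)$. Each element lies in the zone of at most one hyperedge that is tight at $B$. Note also that $H\subseteq\clo(B\cap H)$ whenever $B$ is $H$-tight.

\textbf{Duality} means replacing every basis and every hyperedge by its complement, where $S-H$ gets capacity $|S-H|-r+r_H$. This preserves~\eqref{eq:H}, excesses, zones, the numbers $d_i$ and the exchange distance.

\section{A sharp linear bound}\label{sec:linear}

We single out a position $h$, the \textbf{hub}, and use $X_h$ to carry elements to their destinations. If the hub cannot make a delivery, the obstacle takes one of three simple forms. We get past it by temporarily displacing one more element, as in the last step of the proof in~\cite{bs}, and show that the extra exchange buys at least two deliveries.

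The \textbf{exchange digraph} has vertex set $S$. It has an arc $e\to f$ with \textbf{label} $j\ne h$ whenever $e\in Y_j-X_j$, $f\in X_j-Y_j$ and $X_j-f+e$ is a basis. If the arc leaves $X_h$, then \textbf{performing} it means replacing $X_h$ by $X_h-e+f$ and $X_j$ by $X_j-f+e$. This decreases $\Phi_h$ by one. Duality reverses the arcs.

For later use, we allow the hub to obey different capacities. Given integers $c_H$ that satisfy~\eqref{eq:H} in place of the $r_H$, call an $r$-set $F$ \textbf{admissible} if $|F\cap H|\le c_H$ for all $H$. Lemma~\ref{lem:zone} applies to these capacities too, with admissible sets in place of bases. In the next lemma, tightness and blocking refer to the $c_H$.

\begin{lem}\label{lem:paths}
Let $X_j$ and $Y_j$ be bases for $j\ne h$, and let $B=X_h$ and $Y_h$ be distinct admissible sets. Then the exchange digraph contains one of the following.
\begin{enumerate}[label=(\roman*)]\itemsep0em
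\item An arc leaving $B$ that is not blocked at $B$.
\item Two arcs leaving $B$ that are blocked at $B$ by different hyperedges.
\item A path $e_0,\dots,e_m$ with $e_0\in B-H$, $e_1,\dots,e_{m-1}\in H-B$ and $e_m\notin B\cup H$.
\item A path $e_0,\dots,e_m$ with $e_0\in B\cap H$, $e_1,\dots,e_{m-1}\in B-H$ and $e_m\in H-B$.
\end{enumerate}
In (iii) and (iv), $B$ is $H$-tight, $m\ge2$, and there is no arc $e_a\to e_b$ with $b>a+1$. Moreover, the configuration can be chosen so that its arcs can be performed in some order in which the other members stay bases, the hub never exceeds a capacity by more than one, and the hub ends up admissible.
\end{lem}
\begin{proof}
For each $j\ne h$, Proposition~\ref{prop:ex}(a) gives a perfect matching of arcs from $Y_j-X_j$ to $X_j-Y_j$. By compatibility, in the union of these matchings the out-degree minus the in-degree is $1$ on $B-Y_h$, is $-1$ on $Y_h-B$, and is $0$ elsewhere. Hence there are $d_h$ paths that link $B-Y_h$ bijectively to $Y_h-B$. In particular, some arc leaves $B$.

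Suppose that (i) and (ii) do not occur. Then a single hyperedge $H$ blocks all arcs leaving $B$. As $|Y_h\cap H|\le|B\cap H|$, one of the $d_h$ paths starts in $H$ or ends outside $H$. Take a shortest path $e_0,\dots,e_m$ from $B$ to $S-B$ with this property. It has $m\ge2$ and no forward chord. If $e_m\notin H$, then minimality shows that no inner vertex is in $B$ and then that all of them are in $H$. The first arc leaves $B$, so $e_0\notin H$ and we have (iii). If $e_0\in H$, the dual argument gives (iv).

We turn to the last assertion, which is clear in case (i). Suppose that (i) does not occur and that $e\to f$, $e'\to f'$ are as in (ii), blocked by $H$ and $H'$. Then $e,f'\in H'-H$ and $e',f\in H-H'$, so performing both arcs leaves the hub $H$-tight. Since $B-e+f'$ is $H$-tight, $e\to f'$ is not an arc. Thus Proposition~\ref{prop:ex}(b) applies if the two labels coincide. In case (iii) perform the arcs from first to last, and in case (iv) from last to first. The hub always differs from $B$ in one element and ends up $H$-tight. The other members stay bases by Proposition~\ref{prop:ex}(b).
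\end{proof}

In the rest of this section the capacities are the original ones. Part (c) of the next lemma is due to Bai and Zhang~\cite[Lemma 6]{bz}; we include a short derivation from (a).

\begin{lem}\label{lem:double}
Let $B$, $C$ and $C'$ be bases.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item Suppose that $B$ is tight for distinct $H$ and $H'$, that $H$ blocks $(e,f)$ at $B$, and that $C-f+e$ is a basis. Then either $C-f+g$ is a basis for some $g\in H\cap H'$, or $C-g+e$ is a basis for some $g\notin H\cup H'$.
\item Suppose in addition that $H'$ blocks $(e',f')$ at $B$ and that $C'-f'+e'$ is a basis. Then three exchanges transform $(B,C,C')$ into $(B-e-e'+f+f',\,C-f+e,\,C'-f'+e')$.
\item If $B$ is $H$-tight and $C$ is not, then some symmetric exchange between $B$ and $C$ decreases $|B\cap H|$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $I=H\cap H'$ and let $\Gamma$ be the circuit in $C+e$. It contains $f$. If the statement fails, then $I\subseteq\clo(C-f)$ and $\Gamma\subseteq H\cup H'$. By Lemma~\ref{lem:zone}, the ranks of $H$ and $H'$ add up to $r+|I|$, which is the sum of the ranks of $H\cup H'$ and $I$. So after contracting $I$, the restriction to $H\triangle H'$ is the direct sum of the restrictions to $H-I$ and $H'-I$. As $f\in H-I$ is spanned by $\Gamma-f$, it is spanned by $((\Gamma\cap H)-f)\cup I$. Since $e\notin H$, this set lies in $\clo(C-f)$, a contradiction.

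(b) Take $g$ from (a). If $g\in H\cap H'$, the first member trades $g$ for $f$ with the second, then $e'$ for $f'$ with the third, and finally $e$ for $g$ with the second. If $g\notin H\cup H'$, it trades $e$ for $g$, then $e'$ for $f'$, and finally $g$ for $f$. In both cases it is successively $H$-tight, $H'$-tight and $H$-tight.

(c) By Proposition~\ref{prop:ex}(a), there are $e\in(B-C)\cap H$ and $f\in(C-B)-H$ such that $C-f+e$ is a basis. We are done unless some $H'\neq H$ blocks $(e,f)$ at $B$. In that case apply (a) with the roles of $H$ and $H'$ interchanged. The corresponding set $B-g+f$ or $B-e+g$ is $H'$-tight and has one element fewer in $H$ than $B$.
\end{proof}

A \textbf{cyclic exchange} of length $\ell$ replaces bases $B_0,\dots,B_{\ell-1}$ by bases $B_i-e_i+e_{i-1}$, where $e_0,\dots,e_{\ell-1}$ are distinct and indices are taken modulo $\ell$. For $\ell=2$ this is a symmetric exchange.

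\begin{lem}\label{lem:cycle}
A cyclic exchange of length $\ell\in\{3,4\}$ can be carried out by at most $\ell$ symmetric exchanges.
\end{lem}
\begin{proof}
Consider a counterexample with $\ell$ minimum. Call $e_s$ \textbf{foreign} to $i$ if $s\notin\{i-1,i\}$. Suppose that for a foreign $e_s$, either $B_i-e_i+e_s$ or $B_i-e_s+e_{i-1}$ is a basis. Then the cyclic exchange is the composition of one on the positions $i,\dots,s$ and one on the positions $s+1,\dots,i$, in this order in the first case and in the opposite order in the second. Their lengths are $2$ and $\ell-1$ in some order, so $\ell$ exchanges suffice. Hence this does not happen.

Let $G_i$ and $G_i'$ be the hyperedges tight at $B_i$ whose zones contain $e_i$ and $e_{i-1}$, respectively, if they exist. As $B_i-e_i+e_{i-1}$ is a basis, both $e_{i-1}$ and $e_i$ lie outside $G_i$ and inside $G_i'$. By the previous paragraph, a foreign element outside $B_i$ forces $G_i$ to exist and contain it, and a foreign element in $B_i$ forces $G'_i$ to exist and miss it. When both hyperedges exist, Lemma~\ref{lem:zone} gives
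\begin{equation}\label{eq:trace}
e_{i-1},e_i\in G_i'-G_i,\qquad\text{and all elements foreign to $i$ lie in }G_i-G_i'.
\end{equation}

Suppose that $\ell=4$ and some basis, say $B_0$, contains exactly one of its foreign elements $e_1,e_2$. If it contains $e_2$, apply Lemma~\ref{lem:double}(b) to positions $0,1,3$ and the pairs $(e_0,e_1)$, $(e_2,e_3)$, and then exchange $e_1$ and $e_2$ between positions $0$ and $2$. If it contains $e_1$, make the latter exchange first; by~\eqref{eq:trace} this keeps $B_0$ tight for $G_0$ and $G_0'$. Four exchanges suffice in both cases.

Thus each position $i$ is either \textbf{open}, meaning that $B_i$ contains no foreign element, or \textbf{closed}, meaning that it contains all of them. Duality reverses the cyclic order, interchanges these two types, and replaces $(G_i,G_i')$ by $(S-G_i',S-G_i)$.

\begin{cl}\label{cl:borrow}
Let $i$ be open and $j\ne i$. If $z\in B_i\cap G_i$ and $B_i-z+e_{i-1}$ is a basis, then $z\in\clo(B_j-e_j)$.
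\end{cl}
\begin{proof}
Let $i=0$ and suppose that $z\notin\clo(B_j-e_j)$. The element $z$ differs from every $e_s$, and $B_j-e_j+z$ is a basis. Let position $0$ trade $z$ for $e_j$ with position $j$. Let it then trade $e_{s-1}$ for $e_s$ with position $s$, for $s=j+1,\dots,\ell-1$ and then for $s=1,\dots,j-1$. Finally, let it trade $e_{j-1}$ for $z$ with position $j$. Each set in position $0$ is $G_0$-tight or equals $B_0-z+e_{\ell-1}$. These $\ell$ exchanges carry out the cyclic exchange, a contradiction.
\end{proof}

Let $i$ be open. As $e_{i+1}\in G_i\subseteq\clo(B_i\cap G_i)$, some $z\in B_i\cap G_i$ lies outside $\clo(B_{i+1}-e_{i+1})$. By Claim~\ref{cl:borrow} the pair $(z,e_{i-1})$ is blocked at $B_i$, so $G_i'$ exists. By duality, $G_i$ and $G_i'$ exist for every $i$. Put $I_i=G_i\cap G_i'$ and $U_i=G_i\cup G_i'$, so $I_i\subseteq B_i\subseteq U_i$. If $z\in I_i-U_j$, then $B_i-z+e_{i-1}$ is $G_i'$-tight and $B_j-e_j+z$ is $G_j$-tight. Claim~\ref{cl:borrow} and its dual therefore show that for all $j$,
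\begin{equation}\label{eq:incl}
I_i\subseteq U_j\ \text{ if $i$ is open},\qquad I_j\subseteq U_i\ \text{ if $i$ is closed}.
\end{equation}

\begin{cl}\label{cl:faces}
If $G_i,G_i',G_j,G_j'$ are distinct, then $I_i\not\subseteq U_j$ or $I_j\not\subseteq U_i$.
\end{cl}
\begin{proof}
Let $x\in S$ lie in $a(x)$ of the sets $G_i,G_i'$ and in $b(x)$ of the sets $G_j,G_j'$. Add~\eqref{eq:H} for the four mixed pairs, and use that it is an equality for $G_i,G_i'$ and for $G_j,G_j'$. This gives $\sum_x a(x)b(x)\le2|I_i|+2|I_j|$. If both inclusions held, every element would contribute at least as much to the left side as to the right, and $e_0$ would contribute more by~\eqref{eq:trace}.
\end{proof}

By~\eqref{eq:incl} and Claim~\ref{cl:faces}, any two positions of the same type share a hyperedge. By~\eqref{eq:trace}, consecutive positions do not. Hence $\ell=4$, and we may assume that $0,2$ are open and $1,3$ are closed. Again by~\eqref{eq:trace}, $G_0=G_2'$ or $G_2=G_0'$, so $G_0\cup G_2=U_a$ for some $a\in\{0,2\}$. Similarly, $G_1'\cap G_3'=I_b$ for some $b\in\{1,3\}$. As $a$ and $b$ are consecutive and $I_a\subseteq U_b$, Claim~\ref{cl:faces} gives an element $w\in I_b-U_a$. It differs from every $e_s$ and lies in none of the sets $G_i-G_i'$.

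Let $E_i$ be the exchange in which position $i$ trades $e_i$ for $w$ with position $i+1$. If $w\notin B_i$, we require $E_i$ to precede $E_{i-1}$; the intermediate set $B_i-e_i+w$ is $G_i$-tight. If $w\in B_i$, we require the opposite order; the intermediate set $B_i-w+e_{i-1}$ is $G_i'$-tight. Since $w\in B_b-B_a$, these requirements contain no directed cycle. So $E_0,\dots,E_3$, in a suitable order, carry out the cyclic exchange. This contradiction proves the lemma.
\end{proof}

\begin{thm}\label{thm:linear}
Compatible basis sequences of a split matroid satisfy $\dist(\cX,\cY)\le\frac32\Phi\le\frac32(k-1)r$.
\end{thm}
\begin{proof}
Let $\cX\ne\cY$ and choose $h$ with $d_h$ maximum. By induction, it suffices to find $p\ge1$ exchanges that decrease $\Phi_h$ by at least $2p/3$. Apply Lemma~\ref{lem:paths} with $c_H=r_H$. In case (i), one exchange gains one. In case (ii), three exchanges gain two, by Lemma~\ref{lem:double}(b) if the labels differ and by Theorem~\ref{thm:bs} if they agree. By duality, only case (iii) remains.

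Let $j_s$ be the label of $e_{s-1}\to e_s$; consecutive labels differ. The set $B-e_0+e_m$ is $H$-tight. So if $m=2$, or if $m=3$ and $j_1\ne j_3$, then Lemma~\ref{lem:cycle} gains $m$ with at most $m+1$ exchanges.

Suppose that $m\ge3$ and $j_1=j_3=j$. If $X_j-e_1+e_2$ is a basis, then one exchange between positions $j$ and $j_2$ gains two. We may thus assume that some $K$ blocks $(e_1,e_2)$ at $X_j$. Then $e_3\in K$, since $X_j-e_3+e_2$ is a basis. If $m=3$, then $e_0\to e_3$ is not an arc, so some $K'\ne K$ blocks $(e_3,e_0)$ at $X_j$. Lemma~\ref{lem:double}(b), applied to $(X_j,X_{j_2},B)$, now gains three with three exchanges.

We are left with $m\ge4$. As $e_1\in\clo(B\cap H)$, there is a $z\in B\cap H$ outside $\clo(X_{j_1}-e_1)$. Let the hub trade $z$ for $e_1$ with position $j_1$, then $e_1$ for $e_2$ with $j_2$, and then $e_2$ for $e_3$ with $j_3$. The hub stays $H$-tight. The other members clearly stay bases if $j_1\ne j_3$. If $j_1=j_3=j$, then $z\notin K$, so $X_j-e_1+z-e_3+e_2$ is $K$-tight. The first exchange does not increase $\Phi_h$ and each of the other two decreases it.
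\end{proof}

Each step above uses at most four exchanges. Hence exhaustive search in each component finds a sequence of this length with polynomially many calls to an independence oracle.

\section{An asymptotically optimal bound}\label{sec:main}

The idea is to pay for many obstacles at once. We first plan $L$ deliveries, allowing the hub to be slightly dependent. We then show that a bounded number of exchanges, made in advance on elements that the plan does not touch, turn all the planned hubs into bases. This needs, for each violated hyperedge, a basis with plenty of room in it. One hyperedge without room can be avoided during the planning. If there are two, we find useful exchanges directly, and we begin with this case.

\begin{lem}\label{lem:ear}
Let $P\subseteq X_j-Y_j$ and $Q\subseteq Y_j-X_j$ with $|P|=|Q|=p>0$. Suppose that whenever a hyperedge blocks a pair from $P\cup Q$ at a member of $\cX$ or $\cY$, its zone there has at most $p/6+1$ elements in $P\cup Q$. Then some exchange in $\cX$ or in $\cY$ decreases $d_j$ and increases no $d_i$.
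\end{lem}
\begin{proof}
Put $J_i=X_i-Y_i$ and $N_i=Y_i-X_i$. By compatibility,
\[
\sum_{i}\big(|J_i\cap Q|-|J_i\cap P|\big)+\sum_i\big(|N_i\cap P|-|N_i\cap Q|\big)=0.
\]
The terms with $i=j$ are negative. Interchanging $\cX$ and $\cY$ if necessary, we get $|J_i\cap Q|>|J_i\cap P|$ for some $i\ne j$. So $E=J_i\cap Q$ and $F=P-J_i$ are nonempty and $|E|+|F|>p$.

Each pair $e\in E$, $f\in F$ gives a candidate. If $f\notin X_i$, swap $e$ and $f$ between $X_i$ and $X_j$. Otherwise $f\in X_i\cap Y_i$, and we swap them between $Y_i$ and $Y_j$. Every candidate decreases $d_j$ and does not increase $d_i$. One of $E$, $F-X_i$ and $F\cap X_i$ has more than $p/3$ elements. Hence more than $p/3$ candidates involve the same two bases and share an element. At each of the two bases, the shared element is in the zone of at most one tight hyperedge, so at most $p/6$ of these candidates are blocked there. Some candidate is therefore a symmetric exchange.
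\end{proof}

Given $t>0$, call a hyperedge $H$ \textbf{crowded} in $\cX$ if $\ex_H(X_i)\ge-t$ for all $i$.

\begin{lem}\label{lem:crowded}
If $\Phi\ge30kt$ and each of $\cX$ and $\cY$ has at least two crowded hyperedges, then a single exchange decreases $\Phi$.
\end{lem}
\begin{proof}
Let $H,H'$ be crowded in $\cX$. Put $\Delta=H\triangle H'$ and $s(F)=-\ex_H(F)-\ex_{H'}(F)$. Each element of $\Delta$ lies in $F\triangle H$ or in $F\triangle H'$. So for every $r$-set $F$ and hyperedge $K\notin\{H,H'\}$, Lemma~\ref{lem:zone} gives
\begin{equation}\label{eq:thin}
|(F\triangle(H\cap H'))-\Delta|\le s(F),\qquad |(F\triangle K)\cap\Delta|\le s(F)-2\ex_K(F).
\end{equation}
Suppose that such a $K$ is crowded in $\cY$, and let $R=(H\cap H')\cup(K\cap\Delta)$. Every hyperedge has the same total excess in $\cX$ as in $\cY$. Thus~\eqref{eq:thin} bounds both $\sum_i|X_i\triangle R|$ and $\sum_i|Y_i\triangle R|$ by $6kt$. Then $\sum_id_i\le6kt$, a contradiction. Hence $H$ and $H'$ are crowded in $\cY$ as well, and $s(F)\le2t$ for each member $F$ of either sequence.

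Choose $h$ with $d_h$ maximum and $j\ne h$ with $d_j\ge30t$. The numbers $|X_j\cap H|$ and $|Y_j\cap H|$ differ by at most $t$. By~\eqref{eq:thin}, at most $4t$ elements of $X_j\triangle Y_j$ lie outside $\Delta$. Therefore one of $H-H'$ and $H'-H$ contains sets $P\subseteq X_j-Y_j$ and $Q\subseteq Y_j-X_j$ of a common size $p\ge(d_j-5t)/2\ge12t$. Neither $H$ nor $H'$ blocks a pair from $P\cup Q$. By~\eqref{eq:thin}, the zone of any other hyperedge tight at a member has at most $2t$ elements in $P\cup Q$. Now Lemma~\ref{lem:ear} applies.
\end{proof}

The next lemma counts the pairs that are blocked at some time along a slowly changing sequence of sets. For disjoint nonempty sets $P,Q$ and a set $Z$, write $p(Z)=|Z\cap P|/|P|$ and $q(Z)=|Z\cap Q|/|Q|$. Let $\mu(Z)=2pq/(p+q)$ be their harmonic mean, with $0/0=0$. Note that $\mu\le(p+q)/2$ and $\mu\le2\min\{p,q\}$.

\begin{lem}\label{lem:packing}
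Let $|P|,|Q|\ge s$ and $\delta=(L+1)/\sqrt s\le1/4$. Consider a family of sets, each with a time in $\{0,\dots,L\}$, in which two members with times $\tau$ and $\tau'$ share at most $|\tau-\tau'|$ elements. Then
\[
\sum_Z p(Z)q(Z)\le\max_Z\mu(Z)+O(\sqrt\delta),
\]
where the maximum of an empty family is $0$.
\end{lem}
\begin{proof}
Put $N=L+1$. The measure $\nu=p+q$ has total mass $2$, and each point has mass at most $1/s$. We use a standard packing argument. If $n=\lceil4/\theta\rceil$ sets had measure above $\theta$ and pairwise intersections of measure at most $\theta^2/4$, their union would have measure above $n\theta-n(n-1)\theta^2/8\ge n\theta/2\ge2$, which is impossible. The times can be split into at most $1+4N/(s\theta^2)$ intervals of diameter at most $s\theta^2/4$. So the number $n(\theta)$ of members with $\nu(Z)>\theta$ satisfies
\[
n(\theta)\le\frac4\theta\Big(1+\frac{4N}{s\theta^2}\Big).
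\]

In particular, at most $8/\sqrt\delta$ members have $\nu(Z)>\sqrt\delta$. Their pairwise intersections have measure at most $N/s$, so their measures add up to at most $2+32N/(s\delta)\le2+32\delta$. As $pq=\mu\nu/2$, they contribute at most $\max\mu+16\delta$ to the sum.

For the other members we use $pq\le\nu^2/4$. Members with the same time are disjoint, so those with $\nu(Z)\le1/\sqrt s$ contribute at most $N/\sqrt s=\delta$. Those with $\theta<\nu(Z)\le2\theta$ contribute at most $\theta^2n(\theta)\le4\theta+16N/(s\theta)$. Summing over all $\theta=2^i/\sqrt s<\sqrt\delta$ with $i\ge0$ gives at most $8\sqrt\delta+32\delta$.
\end{proof}

A \textbf{plan} of length $L\ge1$ is a sequence $\cX^0,\dots,\cX^L$ of $k$-tuples of $r$-sets with two properties. First, each tuple arises from the previous one by a swap of two elements between the hub and another member. Second, writing $V_\tau=X^\tau_h$, all the sets are bases except possibly $V_1,\dots,V_L$. The \textbf{defect} of a hyperedge $K$ is $\max\{0,\max_\tau\ex_K(V_\tau)\}$. By Lemma~\ref{lem:zone}, at most $L$ hyperedges have positive defect.

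Fix $i\ne h$, write $W_\tau=X_i^\tau$, and suppose that $z\in V_\tau-W_\tau$ and $w\in W_\tau-V_\tau$ for all $\tau$. Replacing every $V_\tau$ by $V_\tau-z+w$ and every $W_\tau$ by $W_\tau-w+z$ is a \textbf{correction} if the result is a plan and no defect increases. A correction changes $\cX^0$ by one symmetric exchange.

\begin{lem}\label{lem:correct}
The following holds for every sufficiently large absolute constant $C$. Consider a plan of length $L$ and a list of $n$ hyperedges with positive defect. Suppose that $H$ is on the list and that $\sigma=-\ex_H(X_i^0)\ge CL^2$ for some $i$. Then some correction lowers the defect of $H$, and lowers the defects of all but at most $100(1+n\sqrt{6L/\sigma})$ listed hyperedges. If all capacities are $r-1$, it suffices that $\sigma\ge CL$.
\end{lem}
\begin{proof}
In this proof, $o(1)$ denotes a quantity that tends to $0$ uniformly as $C\to\infty$. Since $\ex_H(V_0)\ge-L$, we have $i\ne h$. Let $m=|V_0-W_0|$, and let $\Omega$ consist of the elements of $V_0\triangle W_0$ that the plan never swaps. This excludes at most $2L$ elements. For a hyperedge $K$, put
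\[
Z_K=(V_\tau\triangle K)\cap\Omega,\qquad \bar Z_K=(W_\tau\triangle K)\cap\Omega=\Omega-Z_K .
\]
These sets do not depend on $\tau$. From $\ex_K(W_0)-\ex_K(V_0)=|(V_0\triangle K)\cap(V_0\triangle W_0)|-m$ we get
\begin{equation}\label{eq:size}
|Z_K|=m+\ex_K(W_0)-\ex_K(V_0)+O(L).
\end{equation}

Call $K$ \textbf{$V$-critical} if $\ex_K(V_\tau)\ge0$ for some $\tau$, and assign one such time to it. Then $-L\le\ex_K(V_0)\le0$. Define \textbf{$W$-critical} hyperedges analogously. If distinct $V$-critical $K,K'$ have times $\tau,\tau'$, then Lemma~\ref{lem:zone} at $V_\tau$ gives $|Z_K\cap Z_{K'}|\le|\tau-\tau'|$. The same holds for the sets $\bar Z_K$ of the $W$-critical hyperedges. So both families satisfy the intersection condition of Lemma~\ref{lem:packing}.

Let $A=\Omega\cap V_0\cap H$ and $A'=(\Omega\cap W_0)-H$, so $A\cup A'=\bar Z_H$. By~\eqref{eq:size}, $|A|+|A'|=m+\sigma+O(L)$. Both sets have at most $m$ elements, so $|A|,|A'|\ge\sigma-O(L)$. Call $(z,w)\in A\times A'$ \textbf{$V$-bad} if $z,w\in Z_K$ for a $V$-critical $K$, \textbf{$W$-bad} if $z,w\in\bar Z_K$ for a $W$-critical $K$, and \textbf{good} otherwise. Swapping a good pair raises no nonnegative excess of any $V_\tau$ or $W_\tau$, so it is a correction. It lowers the defect of each listed $K$ with $z,w\notin Z_K$, and in particular that of $H$.

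\begin{cl}\label{cl:good}
There are $P\subseteq A$ and $Q\subseteq A'$ of size at least $\sigma/6$ such that at least $1/50$ of the pairs in $P\times Q$ are good.
\end{cl}
\begin{proof}
If all capacities are $r-1$, take $P=A$ and $Q=A'$. A $V$-critical $Z_K$ has at most one element in $A$, and a $W$-critical $\bar Z_K$ has at most one in $A'$. In either family, sets with the same time are disjoint. So the proportion of bad pairs is at most $(L+1)(1/|A|+1/|A'|)=o(1)$.

In the general case $\sigma\ge CL^2$, so the error in Lemma~\ref{lem:packing} with $s=\sigma/6$ is $o(1)$. The hyperedge $H$ is not $W$-critical, so Lemma~\ref{lem:zone} at $W_0$ gives
\begin{equation}\label{eq:W}
|\bar Z_{K'}\cap(A\cup A')|\le\sigma+L\qquad\text{for every $W$-critical $K'$.}
\end{equation}
First try $P=A$ and $Q=A'$. By~\eqref{eq:W}, each of these sets $\bar Z_{K'}$ has $p+q\le1+o(1)$. So the proportion of $W$-bad pairs is at most $1/2+o(1)$. If $\min\{p(Z_K),q(Z_K)\}\le1/5$ for every $V$-critical $K$, then the proportion of $V$-bad pairs is at most $2/5+o(1)$, and we are done.

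Otherwise, some $V$-critical $Z_K$ contains more than a fifth of both $A$ and $A'$. Let $\beta=-\ex_K(W_0)\ge0$. By~\eqref{eq:size}, $|(A\cup A')-Z_K|\ge\sigma+\beta-O(L)$. The rest of the argument is symmetric in $A$ and $A'$, so assume that at least half of these elements are in $A$. We now take $P=A-Z_K$ and $Q=A'\cap Z_K$. Then
\[
|P|\ge(\sigma+\beta)/2-O(L),\qquad |Q|\ge\sigma/5-O(L).
\]
The set $Z_K$ misses $P$, and every other $V$-critical set has at most $L$ elements in $Q$. So the proportion of $V$-bad pairs in $P\times Q$ is $o(1)$.

Let $K'$ be $W$-critical, and consider $p=p(\bar Z_{K'})$ and $q=q(\bar Z_{K'})$. If $K'=K$, then $q=0$. Otherwise, since $P\subseteq\bar Z_K$, Lemma~\ref{lem:zone} at $W_0$ gives $|\bar Z_{K'}\cap P|\le\beta+L$. For $\beta\le0.9\sigma$ this yields $p\le18/19+o(1)$. For $\beta>0.9\sigma$ we have $|P|+|Q|\ge1.15\sigma-O(L)$, and~\eqref{eq:W} yields $\min\{p,q\}\le1/1.15+o(1)$. In all cases $\min\{p,q\}\le0.95$, so $\mu(\bar Z_{K'})\le0.975$. By Lemma~\ref{lem:packing}, the proportion of good pairs is at least $0.025-o(1)$.
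\end{proof}

Let $c(x)$ be the number of listed $K$ with $x\in Z_K$. Listed hyperedges are $V$-critical, so $\sum_xc(x)(c(x)-1)\le n^2L$. By convexity, the average of $c$ over $P$ is at most $1+n\sqrt{6L/\sigma}$, and the same holds over $Q$. By Claim~\ref{cl:good}, some good pair has $c(z)+c(w)\le100(1+n\sqrt{6L/\sigma})$.
\end{proof}

We are ready to prove the main result.

\begin{thm}\label{thm:main}
Let $\cX$ and $\cY$ be compatible sequences of $k$ bases of a matroid $M$ of rank $r$. Then $\dist(\cX,\cY)$ is at most
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item $\Phi+O(\sqrt{k\Phi})\le(k-1)r+O(k\sqrt r)$, if $M$ is split,
\item $\Phi+O(k\log^2(r+1))$, if $M$ is paving,
\item $\Phi+\frac52(k-1)$, if $M$ is sparse paving.
\end{enumerate}
\end{thm}
\begin{proof}
(a) We work in rounds, as long as the current value of $t=\Phi/(30k)$ exceeds a sufficiently large absolute constant. If Lemma~\ref{lem:crowded} applies, the round consists of the exchange it provides. Otherwise we may assume by symmetry that $\cX$ has at most one crowded hyperedge, denoted by $H_0$ if it exists. If every $X_i$ is $H_0$-tight, then so is every $Y_i$. The $H_0$-tight sets are the bases of a direct sum of two uniform matroids, so in this case $\Phi$ exchanges finish the transformation.

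In the remaining case we make a \textbf{long round}. Let $C\ge6\cdot200^2$ be as in Lemma~\ref{lem:correct}, and let $L$ be the largest integer with $2CL^2\le t$. Choose $h$ with $d_h$ maximum, so $d_h\ge30t\ge L+2$.

\begin{cl}\label{cl:round}
There are $L+O(1)$ exchanges that together decrease $\Phi_h$ by $L-O(1)$.
\end{cl}
\begin{proof}
If $H_0$ exists, then each sequence has a member that is not $H_0$-tight. By Lemma~\ref{lem:double}(c), after at most one exchange in each sequence, neither $X_h$ nor $Y_h$ is $H_0$-tight. Put $c_{H_0}=r_{H_0}-1$, and $c_K=r_K+1$ for all other $K$. These capacities satisfy~\eqref{eq:H}, and $X_h$ and $Y_h$ are admissible. Apply Lemma~\ref{lem:paths} repeatedly and stop when exactly $L$ arcs have been performed. This is possible because each arc decreases $d_h$ by at most one. We obtain a plan that decreases $\Phi_h$ by $L$, in which $H_0$ has defect $0$ and all defects are at most $2$.

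Corrections do not increase defects, so a hyperedge $H$ with positive defect was not crowded at the start of the round. At that time some member of $\cX$ had $H$-excess below $-t$. Hence Lemma~\ref{lem:correct} applies to $H$ with $\sigma\ge t/2\ge CL^2$, as long as at most $t/2-1$ corrections have been made.

List the at most $L$ hyperedges with positive defect. Apply Lemma~\ref{lem:correct} repeatedly, each time deleting from the list the hyperedges whose defect was lowered. The length $n$ of the list drops to at most
\[
\min\{n-1,\ 100(1+n/\sqrt L)\}.
\]
So it is at most $200\sqrt L$ after one correction, it is $O(1)$ after two, and it is $0$ after $O(1)$ corrections. Repeating this with a new list makes all defects zero. As $t$ is large, the number of corrections stays below $t/2-1$.

Now make the exchanges corresponding to the corrections, and then follow the corrected plan, all of whose sets are bases. Each preparatory exchange and each correction changes the final value of $\Phi_h$ by at most one.
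\end{proof}

A long round decreases $\Phi$ by at least $L/2=\Omega(\sqrt{\Phi/k})$, so it decreases $\sqrt\Phi$ by $\Omega(1/\sqrt k)$. In terms of the initial value of $\Phi$, there are therefore $O(\sqrt{k\Phi})$ long rounds. In each of them, the number of exchanges exceeds the decrease of $\Phi$ by $O(1)$, and in the other rounds it does not exceed it. The rounds stop at a value $\Phi'\le\min\{\Phi,O(k)\}$. Theorem~\ref{thm:linear} then finishes with a further loss of at most $\Phi'/2=O(\sqrt{k\Phi})$.

(b) Use a representation with all capacities $r-1$, and argue as above with $L$ the largest integer satisfying $2CL\le t$. Each correction now shortens the list to at most $\min\{n-1,100+n/2\}$. So Claim~\ref{cl:round} holds with $O(\log L)$ in place of $O(1)$. A long round multiplies $\Phi$ by at most $1-\Omega(1/k)$. Hence there are $O(k\log(r+1))$ long rounds, each with a loss of $O(\log(r+1))$.

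(c) Here the zone of a tight hyperedge has two elements. Let $d_h$ be maximum. If $d_j\ge6$ for some $j\ne h$, then Lemma~\ref{lem:ear} with $p=d_j$ gives an exchange that decreases $\Phi$. Otherwise $\Phi\le5(k-1)$, and we finish by Theorem~\ref{thm:linear}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $X_1,\dots,X_k$ be pairwise disjoint bases of any rank-$r$ matroid, and let $Y_i=X_{i+1}$ cyclically. Every exchange applies a transposition of the $kr$ elements to the sequence. The product of these transpositions maps each $X_i$ onto $X_{i+1}$, so it has at most $r$ cycles. Hence $\dist(\cX,\cY)\ge(k-1)r=\Phi$, and the main term in Theorem~\ref{thm:main} is optimal.

The factor $3/2$ is attained by Farber's example~\cite{farber} in the graphic matroid of $K_4$, which is split. Take $X_1=\{12,23,34\}$ and $Y_1=\{13,23,24\}$, let $X_2$ and $Y_2$ be their complements, and let $X_i=Y_i$ for $i>2$. Then $\Phi=2$. Two exchanges do not suffice, because each swap of $12$ or $34$ with $13$ or $24$ between $X_1$ and $X_2$ creates a triangle.

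Finally, we answer Question~\ref{qn}(b).

\begin{thm}
There is a paving matroid of rank $4$ with compatible sequences of nine bases for which $\dist(\cX,\cY)\ge\Phi+2$.
\end{thm}
\begin{proof}
Indices are in $\mathbb Z_9$, and $\equiv$ denotes congruence modulo $3$. The ground set consists of elements $e_i$ and of pairwise disjoint triples $Z_i=\{z_{i,s}:s\equiv2i+2\}$. Give $e_i$ colour $i$ and the elements of $Z_i$ colour $i+1$, modulo $3$. The hyperedges, all of capacity $3$, are the three colour classes and the sets
\[
(Z_i-z_{i,s})\cup\{e_a,e_b\}\qquad\text{with } a\equiv i,\ b\equiv i+2,\ a+b=s .
\]
Any two of them share at most two elements, so they define a paving matroid of rank $4$. The sets $X_i=Z_i+e_i$ and $Y_i=Z_i+e_{i-1}$ are tight for a colour class and hence are bases. We have $\Phi=8$. Suppose that nine exchanges suffice.

The product of the corresponding transpositions maps each $X_i$ onto $Y_i$, so all the $e_i$ lie in one of its cycles. They are therefore connected in the graph of exchanged pairs. Any other element that moves must move at least twice, so it cannot lie in a component with a single edge. As there are at most nine edges, at most one such element moves.

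Call position $i$ \textbf{ordinary} if no element of $Z_i$ moves. The fourth element in such a position has colour $i$ or $i-1$; call the position \textbf{high} in the first case. An exchange between two ordinary positions preserves the sum of their colours modulo $3$, and so it preserves the number of high positions. This number must fall to zero, so not all positions are ordinary. By symmetry, assume that $z=z_{0,s}$ moves.

Eight exchanges must each involve position $0$ and turn a high position into one that is not high. There is at most one \textbf{extra} exchange besides these. An ordinary position $i$ that avoids the extra exchange is used exactly once, receiving $e_{i-1}$ from position $0$ in return for $e_i$. Call these exchanges \textbf{regular}. They do not move $z$, so the extra exchange exists. There are seven regular exchanges if it involves position $0$, and six otherwise. In both cases position $0$ takes part in exactly two other exchanges, and these are the departure and the return of $z$. Since $Z_0+e_1$ and $Z_0+e_7$ are monochromatic, they are the first and the last exchange at position $0$.

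Let $z$ be traded for $e_p$ at its departure. While $z$ is away, position $0$ holds a set $(Z_0-z)\cup\{e_a,e_b\}$. The sum $a+b$ starts at $p$ and grows by one in each regular exchange. If there are seven of these, then $z$ goes to position $p$, so $p\not\equiv0$. The only value missed by the sum is then $p-1\not\equiv2$. If there are six, then $z$ replaces the fourth element of a high position and makes it not high, so $p\equiv2$. The sum then takes the values $p$, $p+3$ and $p+6$. As $s\equiv2$, in both cases $a+b=s$ at some time. At that time the set in position $0$ is a hyperedge if $\{a,b\}\equiv\{0,2\}$, and is monochromatic otherwise. Thus it is not a basis, a contradiction.
\end{proof}

\section{Conclusion}

We determined the largest exchange distance of compatible sequences of $k$ bases in rank-$r$ split matroids up to a factor $1+O(r^{-1/2})$, and found the best constant in a bound linear in $\Phi$. The exact bound $(k-1)r$ of Question~\ref{qn}(a) remains open for $k\ge3$. By Theorem~\ref{thm:main}, a counterexample would need $\Phi\ge(k-1)r-O(k\sqrt r)$. It would also be interesting to decide whether $\Phi+O(k)$ exchanges suffice in all split matroids, as they do in sparse paving ones.

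\end{document}
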